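\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}

\begin{document}

\title[Critical thresholds and large flocks]{Non-existence of sharp critical thresholds and rigidity of large flocks in multi-dimensional Euler Alignment systems}
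\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one dimension, and for unidirectional flows, global regularity of the Euler Alignment system with a smooth kernel is decided by a single pointwise inequality. We prove that no criterion of this kind exists for general data in dimension $n\ge2$, unless the kernel is constant. This holds even if the criterion may use the full velocity gradient together with any finite number of continuous nonlocal functionals of the data. There is no critical coupling strength either: as the coupling grows, regularity and blowup can alternate in any prescribed finite pattern.

Large regular flocks, on the other hand, are rigid. On $\T^2$ every global solution is unidirectional up to an error that depends only on the maximum of the kernel. On $\T^3$ a velocity profile that stays regular at arbitrarily large amplitudes is planar or of Mikado type, and Mikado flocks of any size do exist. We also find the optimal stability radius of unidirectional flocks under general perturbations.
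\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The subject of this paper is the pressureless Euler Alignment system
\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
\p_t\rho+\n\cdot(\rho\bu)&=0,\\
\p_t\bu+\bu\cdot\n\bu&=\int\phi(x-y)(\bu(y)-\bu(x))\rho(y)\,dy,
\end{aligned}\right.
\end{equation}
the hydrodynamic form of the Cucker--Smale model \cite{CS,HT}. The kernel $\phi$ is smooth, even and positive, with bounded derivatives, and we write $\kappa=\max\phi$. Initially the flock occupies a set $\Omega$ of one of two types.
\begin{itemize}
\item[(T)] $\Omega=\T^n=\R^n/\Z^n$.
\item[(R)] $\Omega$ is a closed ball about the origin in $\R^n$. In this case $\phi$ is radial, non-increasing and has a fat tail, $\int_0^\infty\phi(r)\,dr=\infty$. If $\phi$ is not constant, the ball is taken so large that $\phi$ is not constant on it.
\end{itemize}
A \emph{datum} is a smooth pair $(\rho_0,\bu_0)$ on $\Omega$ with $\rho_0>0$ and $\int\rho_0=1$. We call it \emph{regular} if $\rho$ and $\n\bu$ stay finite along every characteristic for all time. On the torus this means that the classical solution is global. Otherwise we say that the datum \emph{blows up}.

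For $n=1$, Carrillo, Choi, Tadmor and Tan \cite{CCTT} proved that a datum is regular exactly when $\p_xu_0+\phi*\rho_0\ge0$. This is a sharp critical threshold in the spirit of \cite{ELT}, and finding its analogue for $n\ge2$ has been a basic open problem for \eqref{e:EA}. Sufficient conditions for regularity were obtained by Tadmor and Tan \cite{TT} and He and Tadmor \cite{HeT} in the plane, by Tadmor \cite{Tad} in any dimension, and by Tan \cite{Tan} for radial flows. Choi and Tadmor \cite{CT} recently gave sufficient conditions for blowup in any dimension, and an exact criterion for constant kernels. For other kernels a gap remains between the two kinds of conditions.

Lear and Shvydkoy \cite{LS} found a multi-dimensional class without such a gap. A unidirectional datum $\bu_0=f\bd$, with $\bd$ a fixed unit vector, is regular if and only if
\begin{equation}\label{e:e0}
e_0:=\bd\cdot\n f+\phi*\rho_0\ge0 .
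\end{equation}
These solutions can be arbitrarily large. We refer to \cite{LLST,AL,TX} for their limiting states, their weak theory and the case of singular kernels.

Two questions arise. Does the threshold extend to all data? Are there large regular flocks other than the unidirectional ones? We begin with the first, and adopt a generous notion of threshold.

\begin{definition}\label{d:thr}
An \emph{observable} is a map $\cO=\cO[\rho_0,\bu_0](x)\in\R^m$ such that, for each fixed $\rho_0$, the map $(\bu_0,x)\mapsto\cO$ is continuous when $\bu_0$ is measured in $W^{1,p}$, for some $n<p<\infty$. A \emph{sharp threshold} consists of an observable and a continuous function $\Theta:\R^{n\times n}\times\R^m\to\R$ such that
\begin{itemize}
\item[(i)] if $\Theta(\n\bu_0(x),\cO(x))>0$ for all $x$, the datum is regular;
\item[(ii)] if $\Theta(\n\bu_0(x),\cO(x))<0$ for some $x$, the datum blows up;
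\item[(iii)] for each $o\in\R^m$, the function $\Theta(\cdot,o)$ takes negative values arbitrarily close to each of its zeros.
\end{itemize}
\end{definition}

Condition (iii) says that no gap is left between the subcritical and supercritical regions. The components of $\cO$ may include $\bu_0(x)$, derivatives of $\rho_0$, convolutions such as $\phi*\rho_0$ or $\n\phi*(\rho_0\bu_0)$, the velocity amplitude, and $L^p$ norms of $\n\bu_0$. They need not be given by any formula, and may even refer to the future of the flock.

\begin{theorem}\label{t:main}
In either setting, {\rm(T)} or {\rm(R)}, system \eqref{e:EA} has a sharp threshold if and only if $n=1$ or $\phi$ is constant.
\end{theorem}

Thus the gap in the known results cannot be closed by refining pointwise conditions of this type. The theorem makes no claim about criteria that use pointwise values of higher derivatives of $\bu_0$, or sup-norms of $\n\bu_0$ as parameters.

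One might still expect that stronger alignment always helps, so that each datum has a critical coupling strength. This is so under \eqref{e:e0} and for constant kernels. In general it fails completely.

\begin{theorem}\label{t:coupling}
Let $n\ge2$, let $\phi$ be non-constant, and let $\Lambda_+,\Lambda_-$ be disjoint compact subsets of $(0,\infty)$. There is a datum, with $\|\bu_0\|_\infty$ as small as we wish, which is regular for the kernel $\lambda\phi$ whenever $\lambda\in\Lambda_+$ and blows up for $\lambda\phi$ whenever $\lambda\in\Lambda_-$.
\end{theorem}

The remaining results address the second question, on the torus. We measure how far a velocity field is from being flat by the lattice width of its range, a notion from the geometry of numbers \cite{KL}:
\[
w(\bu_0)=\inf_{\xi\in\Z^n\setminus\{0\}}\osc(\xi\cdot\bu_0).
\]

\begin{theorem}\label{t:rigid}
Let $\Omega=\T^2$. If $w(\bu_0)\ge10^5\kappa$, then the solution blows up no later than at time $600/w(\bu_0)$. Consequently every regular datum has the form
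\[
\bu_0=V+f\bd+\bh,\qquad \|\bh\|_\infty\le10^5\kappa,
\]
where $V$ is constant and $\bd$ is a rational direction.
\end{theorem}

Neither the density nor any derivative of $\bu_0$ enters this statement. Up to a bounded error, all large regular flocks on $\T^2$ are unidirectional.

Conversely, how large may the transversal part $\bh$ be? In \cite{LS} it is assumed to have a fixed direction and size about $(\min e_0)^4$, with $f$ of unit size, and general perturbations are left as an open problem. We solve it with the optimal dependence on both quantities.

\begin{theorem}\label{t:stab}
Let $\Omega=\T^n$, $n\ge2$. There is $c_0=c_0(n,\phi)>0$ with the following property. Suppose $\bu_0=f\bd+\bh$ with $\bh\perp\bd$, and for some $\e\in(0,1]$,
\begin{equation}\label{e:small}
e_0\ge\e,\qquad (1+\|\n f\|_\infty)\,\|\n\bh\|_\infty\le c_0\e .
\end{equation}
Then the datum is regular, $\|\n\bu(t)\|_\infty$ decays exponentially, and $\rho$ converges uniformly to a traveling wave. If $c_0$ is replaced by a large constant, the statement fails for all small $\e$ and all large sizes of $\n f$.
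\end{theorem}

In three dimensions there is room for one more structure. Following Daneri and Sz\'ekelyhidi \cite{DS}, we call
\begin{equation}\label{e:mik}
V+\sum_jf_j\bd_j,\qquad \bd_j\cdot\n f_j=0,\qquad \{f_j\ne0\}\ \text{pairwise disjoint},
\end{equation}
a \emph{Mikado field}. Formations of this kind were built in \cite{LS} for a multi-flock model, in which different blocks interact only through their averages. They turn out to be intrinsic to \eqref{e:EA} itself.

\begin{theorem}\label{t:mikado}
Let $\Omega=\T^n$.
\begin{itemize}
\item {\em [Classification].} Suppose $(\rho_0,\lambda\bu_0)$ is regular for an unbounded set of $\lambda>0$. If $n=2$, then $\bu_0=V+f\bd$ with $\bd\cdot\n f=0$, and all such fields are regular for every $\lambda$. If $n=3$, then either $\bu_0$ takes values in a plane or it is a Mikado field.
\item {\em [Existence].} Let $n\ge3$, and let $W$ be a Mikado field with $V=0$ and finitely many smooth $f_j$ of mean zero. Then $\rho_0=1$, $\bu_0=W(Nx)$ is regular for all large integers $N$. In particular, regular data can have arbitrarily large lattice width.
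\end{itemize}
\end{theorem}

Let us explain the reason behind Theorem~\ref{t:main}. At each point, the admissible values of $\n\bu_0$ form a set of matrices determined by the rest of the flock. For $n=1$ this set is a half-line, which one number describes. For $n\ge2$ a characteristic can narrowly miss a focus at any chosen time, and whether it does depends on the shear accumulated up to that time. The boundary of the admissible set therefore records a whole function of time. We show that this function is essentially arbitrary, and conclude by the Borsuk--Ulam theorem. The rigidity results rest on a degree argument that forces characteristics to meet.

\medskip
\noindent{\em Organization.} Section~\ref{s:lag} sets up the Lagrangian framework. Theorems~\ref{t:main} and~\ref{t:coupling} are proved in Section~\ref{s:thr}, Theorems~\ref{t:rigid} and~\ref{t:stab} in Section~\ref{s:uni}, and Theorem~\ref{t:mikado} in Section~\ref{s:mik}.

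\section{Lagrangian formulation and regularity criterion}\label{s:lag}

We use the Lagrangian form of \eqref{e:EA}, as in \cite{LS,CCT,CT}:
\begin{equation}\label{e:L}
\dot X=\bv,\qquad \dot\bv(a)=\int_\Omega\phi(X(a)-X(b))(\bv(b)-\bv(a))\rho_0(b)\,db,
\end{equation}
with $X(0,a)=a$ and $\bv(0,a)=\bu_0(a)$. The convex hull of the velocities can only shrink, so \eqref{e:L} has a global smooth solution for every datum. By the standard flocking estimate \cite{HL,TT}, there is $k_->0$ such that
\begin{equation}\label{e:flock}
\phi(X(t,a)-X(t,b))\ge k_-,\qquad \osc(\xi\cdot\bv(t))\le e^{-k_-t}\osc(\xi\cdot\bv(0))\quad\text{for all }\xi\in\R^n .
\end{equation}
In case (T) we take $k_-=\min\phi$. In case (R), $k_-$ also depends on $\Omega$ and on an upper bound for $\osc\bu_0$.

The deformation $F=\n_aX$ solves
\begin{equation}\label{e:F}
\ddot F+k\dot F=RF,\qquad F(0)=I,\quad \dot F(0)=\n\bu_0,
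\end{equation}
where
\[
k=\int_\Omega\phi(X(a)-X(b))\rho_0(b)\,db,\qquad
R=\int_\Omega(\bv(b)-\bv(a))\otimes\n\phi(X(a)-X(b))\rho_0(b)\,db .
\]
Note that $k_-\le k\le\kappa$ and $\Tr R=-\dot k$. Along characteristics $\rho=\rho_0/\det F$ and $\n\bu=\dot FF^{-1}$. So a datum is regular if and only if $\det F>0$ for all $t$ and $a$. On the torus, as long as $\det F>0$, the map $X(t,\cdot)$ is a covering of degree one, hence a diffeomorphism.

Let $P,Q$ solve the equation in \eqref{e:F} with $(P,\dot P)=(I,0)$ and $(Q,\dot Q)=(0,I)$ at $t=0$. Then
\[
F=P+Q\,\n\bu_0 .
\]
The point of this splitting is that $P$ and $Q$ do not feel derivatives of $\bu_0$. For $\bu_0=0$ we have $k=\phi*\rho_0(a)$, $P=I$ and $Q=qI$, where
\begin{equation}\label{e:q}
q(t)=\frac{1-e^{-kt}}{k}.
\end{equation}

\begin{lemma}\label{l:PQ}
Fix $\rho_0$ and $A>0$. There are $C,\theta>0$ such that the following holds whenever $\osc\bu_0\le A$.
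\begin{itemize}
\item[(a)] $|P|+|Q|\le C$ and $|\dot P|+|\dot Q|\le Ce^{-k_-t/2}$. Hence $P,Q$ are continuous on $[0,\infty]\times\Omega$.
\item[(b)] Suppose $(\bar X,\bar\bv)$ obeys \eqref{e:flock} and solves \eqref{e:L} up to uniform errors $\delta\le1$ in the second equation and in the initial velocity. Define $\bar k,\bar R,\bar P,\bar Q$ from it by the formulas above. Then $|P-\bar P|+|Q-\bar Q|\le C\delta^\theta$ on $[0,\infty]\times\Omega$.
\end{itemize}
In particular, $P$ and $Q$ depend continuously on $\bu_0$ in the uniform norm.
\end{lemma}

\begin{proof}
By \eqref{e:flock}, $|R|\le Ce^{-k_-t}$. We have $\frac{d}{dt}|\dot P|\le-k_-|\dot P|+|R||P|$. So $Y=k_-|P|+|\dot P|$ satisfies $\dot Y\le|R|Y/k_-$ and is bounded. The first inequality then gives the decay of $\dot P$. The same argument applies to $Q$, $\bar P$ and $\bar Q$.

For (b), Gr\"onwall's inequality bounds all the differences by $C\delta e^{CT}$ on $[0,T]$. After time $T$ the four matrices change by at most $Ce^{-k_-T/2}$. It remains to choose $e^{CT}=\delta^{-1/2}$.
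\end{proof}

We define the open set of admissible gradients at $a$ by
\[
\cG(a)=\{M:\ \det(P(t,a)+Q(t,a)M)>0\ \text{ for all }t\in[0,\infty]\},
\]
and call a datum \emph{strictly regular} if $\n\bu_0(a)\in\cG(a)$ for all $a$. The next lemma, based on the usual logarithmic cutoff, changes the gradient at one point while hardly disturbing $P$ and $Q$. We refer to it as \emph{implanting} a path.

\begin{lemma}\label{l:implant}
Let $\Gamma:[0,1]\to\R^{n\times n}$ be smooth, with $\Gamma(0)=\n\bu_0(x_0)$. There are smooth fields $\bu_0^\delta$, equal to $\bu_0$ outside $B_\delta(x_0)$, such that $\n\bu_0^\delta(x_0)=\Gamma(1)$ and $\operatorname{dist}(\n\bu_0^\delta,\Gamma)\le C\delta$ on $B_\delta(x_0)$. As $\delta\to0$ they converge to $\bu_0$ uniformly and in every $W^{1,p}$, $p<\infty$.

If $\bu_0$ is strictly regular and $\Gamma\subset\cG(x_0)$, then $\bu_0^\delta$ is regular for small $\delta$.
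\end{lemma}

\begin{proof}
Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $x_0$, supported in $B_\delta(x_0)$, and such that $|x-x_0||\n\chi|\le\delta$. This is possible because $1/r$ is not integrable at $0$. Set
\[
\bu_0^\delta(x)=\bu_0(x)+\big(\Gamma(\chi(x))-\Gamma(0)\big)(x-x_0).
\]
Then $\n\bu_0^\delta=\Gamma(\chi)+O(\delta)$ on $B_\delta(x_0)$, which gives the first claims. The last one follows from Lemma~\ref{l:PQ} and the compactness of $[0,\infty]$, $\Omega$ and $\Gamma$.
\end{proof}

\section{Non-existence of sharp thresholds}\label{s:thr}

Until further notice, $n\ge2$ and $\phi$ is non-constant. We fix an interior point $y_*$ of $\Omega$ with $\n\phi(y_*)\ne0$. Since $\phi$ is even, $y_*\neq0$. Vectors and matrices are written in an orthonormal frame with $\be_2$ parallel to $\n\phi(y_*)$.

We will compute part of $\cG(0)$ for small unidirectional data $\bu_0=\e U\be_1$. Given a probability measure $\rho$ on $\Omega$ and a continuous function $U$, let $U(t,x)$ solve the linearized equation
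\[
\p_tU(t,x)=\int\phi(x-y)(U(t,y)-U(t,x))\,d\rho(y),\qquad U(0,\cdot)=U,
\]
and put
\[
r(t)=\int(\p_2\phi)(-y)\,(U(t,y)-U(t,0))\,d\rho(y).
\]
Let $k_0=\int\phi\,d\rho$, and let $q$ be given by \eqref{e:q} with $k=k_0$. For $0<\tau<1/\kappa$ we define the accumulated shear
\begin{equation}\label{e:beta}
\beta[U](\tau)=\frac1{\tau^2}\int_0^tq(t-\sigma)^2e^{-k_0\sigma}r(\sigma)\,d\sigma,\qquad\text{where }q(t)=\tau .
\end{equation}
It is linear in $U$. We first show that it can be almost anything.

\begin{lemma}\label{l:rich}
Let $K\subset(0,1/\kappa)$ be a compact interval, $g_0,\dots,g_m\in C(K)$ and $\eta>0$. There are a smooth positive probability density $\rho_0$ and smooth functions $U_0,\dots,U_m$, vanishing near the origin, such that $|\beta[U_j]-g_j|<\eta$ on $K$ for all $j$.
\end{lemma}

\begin{proof}
For the moment let $k_0=\phi(0)$, and regard \eqref{e:beta} as an operator acting on a continuous function $r$. The function $q^2/2$, extended by zero to $t<0$, is the fundamental solution of $\p_t(\p_t+k_0)(\p_t+2k_0)$. Hence every smooth function of $t$ that vanishes near $0$ equals the integral in \eqref{e:beta} for some $r$. So the operator has dense range in $C(K)$.

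Near $y_*$ we have $(\p_2\phi)(-y)\neq0$, and the values of $\phi$ fill an interval. The exponentials $e^{-\alpha t}$, with $\alpha$ in an interval, span a dense subspace of $C[0,T]$ for any $T$. Indeed, a measure that annihilates them has zero Laplace transform, by analyticity. We can therefore find distinct points $y_1,\dots,y_l$ near $y_*$ and numbers $c_{ji}$ such that the operator sends
\[
r_j(t)=\sum_ic_{ji}e^{-\phi(y_i)t}
\]
to within $\eta/2$ of $g_j$.

Now take $\rho=(1-l\mu)\delta_0+\mu\sum_i\delta_{y_i}$ with $\mu>0$ small. Choose smooth $U_j$, vanishing near $0$, with $\mu\,(\p_2\phi)(-y_i)\,U_j(y_i)=c_{ji}$. The values of $\mu U_j(t,\cdot)$ at the atoms solve a linear system of ODEs. Letting $\mu\to0$ in this system gives, locally uniformly in $t$,
\[
\mu U_j(t,0)\to0,\qquad \mu\,(\p_2\phi)(-y_i)\,U_j(t,y_i)\to c_{ji}e^{-\phi(y_i)t}.
\]
Thus the function $r$ associated with $U_j$ tends to $r_j$, while $k_0\to\phi(0)$. We fix $\mu$ so small that the desired inequalities hold. Finally we approximate $\rho$ weakly by smooth positive densities, keeping the $U_j$ fixed. By Gr\"onwall's inequality $U_j(t,x)$ converges uniformly for bounded $t$, and hence $\beta[U_j]$ converges uniformly on $K$.
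\end{proof}

Next we show that $\cG(0)$ detects the sign of $\beta$ at each value of $\tau$. Let $E_{ij}=\be_i\otimes\be_j$, $\Pi=E_{11}+E_{22}$ and $J=E_{21}-E_{12}$. For $s>\kappa$, let $\Gamma_{s,\e}$ be the polygonal path, smoothly parametrized, with vertices
\[
0,\qquad sJ,\qquad -s\Pi+sJ,\qquad -s\Pi+\e LJ,\qquad M_{s,\e}:=-s\Pi+\e LE_{21}.
\]
The large constant $L$ is chosen below. The path switches on a rotation, then a compression, and then removes almost all of the rotation.

\begin{lemma}\label{l:local}
Fix $\rho_0$. Let $U$ range over a bounded subset of a finite-dimensional space of smooth functions, and $s$ over a compact subset of $(\kappa,\infty)$. There are $L,\e_0>0$ such that for $0<\e<\e_0$ the datum $(\rho_0,\e U\be_1)$ is strictly regular, and
\begin{itemize}
\item[(a)] if $\beta[U](1/s)\le-1$, then $\Gamma_{s,\e}\subset\cG(0)$;
\item[(b)] if $\beta[U](1/s)\ge1$, then $\det(P(t,0)+Q(t,0)M_{s,\e})<0$ at some finite time.
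\end{itemize}
\end{lemma}

\begin{proof}
As $\e\to0$, Lemma~\ref{l:PQ} shows that $P\to I$ uniformly while $Q$ stays bounded. This gives strict regularity. From now on the label is $a=0$, and we assume $\e L\le1$. No implicit constant depends on $L$.

\medskip\noindent{\sc Step 1.} The velocity remains parallel to $\be_1$, so only the first row of $R$ is non-zero. Hence rows $2,\dots,n$ of $P$ are those of $I$, and rows $2,\dots,n$ of $Q$ are those of $Q_{22}I$. For $M\in\Gamma_{s,\e}$, the determinant of $F=P+QM$ is therefore that of its upper left $2\times2$ block.

On bounded time intervals $X=a+O(\e)$ and $\bv=\e U(t,a)\be_1+O(\e^2)$. It follows that $k=k_0+O(\e)$, $R=O(\e)$ and $R_{12}=\e r+O(\e^2)$. So $P=I+O(\e)$ and $Q=qI+O(\e)$, and by Duhamel's formula
\[
P_{12}-sQ_{12}=\e\int_0^tq(t-\sigma)\,(1-sq(\sigma))\,r(\sigma)\,d\sigma+O(\e^2).
\]
Let $t_s$ be the focusing time, defined by $q(t_s)=1/s$. Since $q(t)-q(\sigma)=e^{-k_0\sigma}q(t-\sigma)$, we get
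\begin{equation}\label{e:key}
(P_{12}-sQ_{12})(t_s)=\frac\e s\,\beta[U](1/s)+O(\e^2).
\end{equation}
Fix a short interval $I_s$ around $t_s$, independent of $\e$ and $L$. We choose it so that on $I_s$ we have $q\ge3/(4s)$, and the last integral differs from its value at $t_s$ by at most $1/(4s)$.

\medskip\noindent{\sc Step 2.} For bounded $b,c$ and $M=-b\Pi+cJ$ we have, uniformly in $t\in[0,\infty]$,
\[
\det F=(1-bq)^2+(cq)^2+o(1)\qquad\text{as }\e\to0.
\]
For small $\e$ this is positive on the first two edges of the path. The fourth edge has length $\e L$, so the same formula gives $\det F>0$ on the last two edges when $t\notin I_s$.

On the third edge $b=s$ and $c\ge\e L$. For $t\in I_s$ the block equals $(1-sq)\Pi+cqJ+O(\e)$. Its main part is a rotation multiplied by a factor of at least $3\e L/(4s)$. Hence $\det F>0$ if $L$ is large.

\medskip\noindent{\sc Step 3.} On the fourth edge $M=-s\Pi+\e L(E_{21}-\vartheta E_{12})$ with $0\le\vartheta\le1$. For $t\in I_s$ and small $\e$,
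\[
F_{11},\,F_{22}=1-sq+O(\e),\qquad F_{21}=\e LQ_{22}\ge\frac{\e L}{2s},\qquad F_{12}=P_{12}-sQ_{12}-\vartheta\e LQ_{11}.
\]
In particular $F_{11}F_{22}\ge-C\e^2$ on $I_s$, and $F_{11}F_{22}\le C\e^2$ at $t_s$.

In case (a), \eqref{e:key} and the choice of $I_s$ give $F_{12}\le-\e/(2s)$. Then $\det F\ge\e^2(L/(4s^2)-C)$. In case (b) we take $\vartheta=0$ and $t=t_s$. Then $F_{12}\ge\e/(2s)$ and $\det F\le\e^2(C-L/(4s^2))$. Choosing $L$ large and then $\e_0$ small proves both claims.
\end{proof}

The last ingredient is that a sharp threshold must accept all admissible gradients that can be reached by a path.

\begin{lemma}\label{l:pos}
Let $(\cO,\Theta)$ be a sharp threshold and $(\rho_0,\bu_0)$ a strictly regular datum. Then for each $x_0\in\Omega$ we have $\Theta(\cdot,\cO(x_0))>0$ on the component of $\cG(x_0)$ that contains $\n\bu_0(x_0)$.
\end{lemma}

\begin{proof}
Join $\n\bu_0(x_0)$ to a matrix $M$ by a smooth path in this component, and implant the path. For small $\delta$ the new datum is regular, so (ii) gives $\Theta(M,\cO[\rho_0,\bu_0^\delta](x_0))\ge0$. Letting $\delta\to0$, we find $\Theta(\cdot,\cO(x_0))\ge0$ on the component. Since the component is open, (iii) rules out zeros.
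\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose a sharp threshold exists, with $\cO$ taking values in $\R^m$. Pick distinct $\tau_0,\dots,\tau_m\in(0,1/\kappa)$. Lemma~\ref{l:rich} provides $\rho_0$ and $U_0,\dots,U_m$, vanishing near $0$, for which the matrix $\beta[U_j](\tau_i)$ is invertible. After passing to linear combinations we may assume that this matrix is $\sqrt{m+1}$ times the identity. For $c\in\mathbb S^m$ put $U_c=\sum_jc_jU_j$. Then $|\beta[U_c](\tau_i)|\ge1$ for at least one $i$.

Fix $L$ and $\e$ as in Lemma~\ref{l:local}, for this family and for $s\in\{1/\tau_i\}$, and let $\bu_c=\e U_c\be_1$. By the Borsuk--Ulam theorem there is $c\in\mathbb S^m$ with
\[
\cO[\rho_0,\bu_c](0)=\cO[\rho_0,\bu_{-c}](0)=:o .
\]
Replacing $c$ by $-c$ if necessary, we have $\beta[U_c](1/s)\ge1$ and $\beta[U_{-c}](1/s)\le-1$ for some $s=1/\tau_i$.

Lemmas~\ref{l:local}(a) and~\ref{l:pos}, applied to $\bu_{-c}$, give $\Theta(\cdot,o)>0$ on $\Gamma_{s,\e}$. Lemma~\ref{l:pos}, applied to $\bu_c$, gives $\Theta(\n\bu_c(x),\cO[\rho_0,\bu_c](x))>0$ on $\Omega$.

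Now implant $\Gamma_{s,\e}$ into $\bu_c$ at the origin. As $\delta\to0$, the observable of $\bu_c^\delta$ converges to that of $\bu_c$ uniformly on $\Omega$. Outside $B_\delta$ the gradient is unchanged. Inside $B_\delta$ the gradient is close to $\Gamma_{s,\e}$ and the observable is close to $o$. So for small $\delta$ the hypothesis of (i) holds everywhere, and $\bu_c^\delta$ is regular. But $\n\bu_c^\delta(0)=M_{s,\e}$. By Lemmas~\ref{l:local}(b) and~\ref{l:PQ}, $\det F(t,0)$ becomes negative in finite time. This is a contradiction.

It remains to record the two known cases. If $n=1$, then $R=-\dot k$, so $\dot F+kF=\p_xu_0+\phi*\rho_0$. Thus $\cO=\phi*\rho_0$ and $\Theta(M,o)=M+o$ form a sharp threshold \cite{CCTT}.

If $\phi\equiv\kappa$, then $F=I+q\n\bu_0$, as in \cite{CT}. Let $\Theta$ be the signed distance to the boundary of the open set of matrices with no eigenvalue in $(-\infty,-\kappa]$, taken positive on this set. Property (i) is clear. If $\Theta(M)<0$, the same holds for $M+\delta I$ with small $\delta>0$. Hence $M$ has an eigenvalue below $-\kappa$, which gives (ii). Finally, any boundary matrix can be perturbed to have a simple real eigenvalue below $-\kappa$. This is an open condition, which gives (iii).
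\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coupling}]
By rescaling time, the datum $(\rho_0,\bu_0)$ for the kernel $\lambda\phi$ is equivalent to $(\rho_0,\bu_0/\lambda)$ for the kernel $\phi$. Fix $s>\kappa\max(\Lambda_+\cup\Lambda_-)$. By Lemma~\ref{l:rich} there are $\rho_0$ and $U$, with $U=0$ near the origin, such that
\[
\beta[U](\lambda/s)\le-1\quad\text{for }\lambda\in\Lambda_+,\qquad \beta[U](\lambda/s)\ge1\quad\text{for }\lambda\in\Lambda_- .
\]
Let $\bu_0$ be obtained by implanting $\Gamma_{s,\e}$ into $\e U\be_1$ at the origin. Then $\bu_0/\lambda$ is obtained by implanting $\Gamma_{s/\lambda,\e/\lambda}$ into $(\e/\lambda)U\be_1$. We choose $L$, then $\e$, then $\delta$, and apply Lemmas~\ref{l:local}, \ref{l:implant} and~\ref{l:PQ}. By compactness, the choices can be made uniformly in $\lambda\in\Lambda_+\cup\Lambda_-$.
\end{proof}

\section{Rigidity and stability of unidirectional flocks}\label{s:uni}

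Each component of the velocity obeys its own maximum principle, so the force has the same shape as the range of $\bu_0$. We may therefore normalize that range by a linear map, however elongated it is. If the lattice width is large, the period lattice then becomes so fine that relative positions cannot avoid it.

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Write $w=w(\bu_0)\ge10^5\kappa$, and let $|\cdot|_\infty$ be the maximum norm on $\R^2$.

\medskip\noindent{\sc Step 1.} Since $w>0$, the range of $\bu_0$ is not contained in a line. Choose labels $a_0,a_1,a_2$ whose velocities span a triangle of maximal area. We apply a Galilean shift and one linear map to both positions and velocities, so that
\[
\bu_0(a_0)=0,\qquad \bu_0(a_1)=\be_1,\qquad \bu_0(a_2)=\be_2 .
\]
System \eqref{e:L} keeps its form, with a kernel still bounded by $\kappa$. The lattice $\Z^2$ becomes a lattice $\mathcal L$. Maximality of the triangle gives $|\bu_0|_\infty\le1$. Hence $|\dot\bv|_\infty\le2\kappa$, and the flow lifted to $\R^2$ satisfies
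\begin{equation}\label{e:free}
|X(t,a)-a-t\bu_0(a)|_\infty\le\kappa t^2 .
\end{equation}

Every non-zero $\xi$ in the dual lattice satisfies $w\le\osc(\xi\cdot\bu_0)\le2\sqrt2|\xi|$. Take a reduced basis $\ell_1,\ell_2$ of $\mathcal L$, so that $|\ell_1|\le|\ell_2|$ and the angle between them lies in $[\pi/3,2\pi/3]$. The dual basis vector orthogonal to $\ell_1$ has length at most $2/(\sqrt3|\ell_2|)$. Thus $|\ell_2|\le4\sqrt2/(\sqrt3\,w)$, and the fundamental parallelogram $D$ has diameter at most $7/w$. We take $a_0,a_1,a_2\in D$.

\medskip\noindent{\sc Step 2.} Follow the segment from $a_0$ to $a_1$ until $|\bu_0|_\infty$ first reaches $1/2$. Call this arc $\gamma(\sigma)$, $0\le\sigma\le1$. After interchanging the coordinates if necessary, the second component of $\bu_0(\gamma(1))$ is $\pm1/2$. Let $b\in\{a_1,a_2\}$ be the label whose velocity is now $\be_1$, and put $g(\sigma)=\bu_0(b)-\bu_0(\gamma(\sigma))$. Up to a reflection of the second coordinate,
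\[
g_1\ge\tfrac12,\qquad g(0)=(1,0),\qquad g(1)=(p,\tfrac12),\quad \tfrac12\le p\le\tfrac32 .
\]

Let $T=600/w$, and define on $[0,1]\times[0,T]$
\[
H_0(\sigma,t)=tg(\sigma),\qquad H(\sigma,t)=X(t,b)-X(t,\gamma(\sigma)).
\]
The image of the boundary under $H_0$ is a loop made of three pieces: a segment in $\{x_2=0\}$, a curve in $\{x_1\ge T/2\}$, and a segment in $\{x_2\ge x_1/3\}$. All three are at distance at least $T/20$, in the maximum norm, from $z=T(\frac25,\frac1{20})$. Straightening the middle piece within its half-plane turns the loop into a triangle that contains $z$. So the loop winds once around $z$.

\medskip\noindent{\sc Step 3.} Choose $\ell\in\mathcal L$ with $|\ell-z|_\infty\le7/w$. By \eqref{e:free},
\[
|(H-\ell)-(H_0-z)|_\infty\le\frac{14}w+2\kappa T^2\le\frac{22}w<\frac T{20}.
\]
Hence $H-\ell$ has non-zero winding number on the boundary, and $H(\sigma,t)=\ell$ at some point of the rectangle. The labels $b$ and $\gamma(\sigma)$ are distinct points of the torus, because their initial velocities differ. So $X(t,\cdot)$ is not injective for some $t\le T$, and the solution has blown up by then.

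For a regular datum we conclude that $\osc(\xi\cdot\bu_0)<10^5\kappa$ for some $\xi\in\Z^2\setminus\{0\}$. The stated decomposition follows with $\bd\perp\xi$.
\end{proof}

\begin{remark}
The bounded error cannot be removed. Let $\rho_0=1$, $k=\int\phi$ and $\bu_0=(A\sin2\pi x_2,\frac k{4\pi}\cos2\pi x_2)$. The second component solves a subcritical one-dimensional system, and $\det F=\p_2X_2$. So the datum is regular for every $A$, while $w(\bu_0)=k/(2\pi)$ for large $A$.
\end{remark}

For stability we use the identity $\Tr R=-\dot k$, which is the Lagrangian form of the entropy law of \cite{CCTT,LS}. It removes the large entry $R_{11}$ from \eqref{e:F}.

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Take an orthonormal frame with $\be_1=\bd$, and set $A=1+\|\n f\|_\infty$ and $B=\|\n\bh\|_\infty$. Implicit constants depend only on $n$ and $\phi$. By \eqref{e:flock}, the first row of $R$ is $O(Ae^{-k_-t})$ and the other rows are $O(Be^{-k_-t})$. Hence also
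\[
R_{11}+\dot k=-\sum_{j\ge2}R_{jj}=O(Be^{-k_-t}).
\]
A column $(y,z)\in\R\times\R^{n-1}$ of $F$ therefore satisfies
\[
\Big|\frac d{dt}(\dot y+ky)\Big|\lesssim e^{-k_-t}(B|y|+A|z|),\qquad |\ddot z+k\dot z|\lesssim Be^{-k_-t}(|y|+|z|),\qquad|\dot z(0)|\le B.
\]
Let $\bar y$ solve $\dot{\bar y}+k\bar y=\dot y(0)+k(0)y(0)$ with $\bar y(0)=y(0)$. Let $Y$ and $Z$ be the suprema in time of $|y|$ and $|z|$, which are finite by Lemma~\ref{l:PQ}. With $\omega(t)=\min\{t,1\}$, integration gives
\begin{equation}\label{e:col}
|y-\bar y|\lesssim\omega\,(BY+AZ),\qquad|z-z(0)|\lesssim\omega\,B(1+Y+Z).
\end{equation}

For columns $2,\dots,n$ we have $|\bar y|\lesssim A$ and $|z(0)|=1$. Since $AB\le c_0$ is small, \eqref{e:col} yields $Y\lesssim A$ and $|z-z(0)|\lesssim AB$.

For the first column $z(0)=0$, $\bar y(0)=1$ and $\dot{\bar y}+k\bar y=e_0$. Thus
\[
\max\{\e,\omega e_0\}\lesssim\bar y\lesssim1+e_0 .
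\]
Now \eqref{e:col} yields $Y\lesssim1+e_0$ and $Z\lesssim B(1+e_0)$. Since $1+e_0\le2e_0/\e$, we obtain
\[
|y-\bar y|+A|z|\lesssim\omega AB(1+e_0)\lesssim c_0\,\bar y .
\]

Taking the Schur complement of the lower right block, we find $\det F=\bar y\,(1+O(c_0))\gtrsim\e$, where $\bar y$ refers to the first column. So the datum is regular. By Lemma~\ref{l:PQ}, $\dot F$ decays exponentially, and so does $\n\bu=\dot FF^{-1}$. If $\bar\bu$ is the mean velocity, then $X-t\bar\bu$ converges in $C^1$ to a diffeomorphism. Hence $\rho(t,\cdot+t\bar\bu)$ converges uniformly.

For optimality, let $\rho_0=1$, $k=\int\phi$, $\e<k/2$ and $A\ge1$. Implant into $\bu_0=0$ the segment from $0$ to
\[
M=(2\e-k)E_{11}+AE_{12}+\frac{3k\e}AE_{21}.
\]
For small $\delta$ we get $e_0\ge\e$, $\|\n f\|_\infty\approx A$ and $\|\n\bh\|_\infty\lesssim\e/A$. However $\det(I+M/k)=-\e/k<0$, so the datum blows up by Lemma~\ref{l:PQ}.
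\end{proof}

\section{Mikado flocks}\label{s:mik}

\begin{proof}[Proof of Theorem~\ref{t:mikado}, classification]
After rescaling time, $(\rho_0,\bu_0)$ is regular for the kernels $\phi/\lambda$ along a sequence $\lambda\to\infty$. The corresponding flows $X_\lambda$ converge to $a+t\bu_0(a)$ in $C^1$ on bounded time intervals. So $\det(I+t\n\bu_0)\ge0$ for all $t>0$.

The integral of this polynomial in $t$ over $\T^n$ is the degree of $a\mapsto a+t\bu_0(a)$, which is one. Hence its non-constant coefficients have mean zero. The top coefficient is non-negative, so it vanishes, and by descending induction all of them do. In particular $\n\cdot\bu_0=0$.

Let $n=2$. Theorem~\ref{t:rigid} gives $w(\bu_0)=0$, so the range of $\bu_0$ lies in a line. Thus $\bu_0=V+f\bd$, and $\bd\cdot\n f=\n\cdot\bu_0=0$. Conversely, all multiples of such a field satisfy $e_0=\phi*\rho_0>0$, and they are regular by Theorem~\ref{t:stab}.

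Let $n=3$. By a \emph{tangent line} we mean a line $\bu_0(a)+\R\,\n\bu_0(a)\xi$ with $\n\bu_0(a)\xi\ne0$. We claim that any two tangent lines are coplanar. Otherwise there are $a,b,\xi,\eta$ such that $\n\bu_0(a)\xi$, $\n\bu_0(b)\eta$ and $\bu_0(a)-\bu_0(b)$ are linearly independent. Then
\[
H_0(\sigma,\sigma',\tau)=\tau\big(\bu_0(a+\sigma\xi)-\bu_0(b+\sigma'\eta)\big)
\]
is a non-vanishing diffeomorphism on a small closed ball around $(0,0,1)$. Its image contains some ball $B_{2r}(z)$. Take $T$ and then $\lambda$ large. The map
\[
H(\sigma,\sigma',\tau)=T^{-1}\big(X_\lambda(T\tau,a+\sigma\xi)-X_\lambda(T\tau,b+\sigma'\eta)\big)
\]
is within $r$ of $H_0$, and $B_r(z)$ contains a point of $T^{-1}\Z^3$. By degree theory $H$ attains this point. So two characteristics with different initial velocities meet, which contradicts regularity. This proves the claim.

A family of pairwise coplanar lines in $\R^3$ lies in one plane, or is parallel, or passes through one point. In the first two cases $\xi\cdot\bu_0$ has zero gradient for some $\xi\ne0$, so $\bu_0$ takes values in a plane. In the last case let $V$ be the common point. On $\{\bu_0\ne V\}$ every first derivative of $\bu_0$ is parallel to $\bu_0-V$. Hence the direction of $\bu_0-V$ is a constant $\bd_j$ on each component of this set. Let $f_j$ equal $|\bu_0-V|$ on the $j$-th component and zero elsewhere. Then $\n\cdot\bu_0=0$ gives $\bd_j\cdot\n f_j=0$, and we arrive at \eqref{e:mik}.
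\end{proof}

For a constant kernel, Mikado fields give exact solutions. A general kernel mixes the directions $\bd_j$, but only very weakly when the tubes are thin and dense.

\begin{proof}[Proof of Theorem~\ref{t:mikado}, existence]
Let $k=\int\phi$, let $q$ be as in \eqref{e:q}, and set
\[
\bar X=a+q(t)\bu_0(a),\qquad\bar\bv=e^{-kt}\bu_0(a).
\]
By \eqref{e:mik} we have $\bu_0(\bar X)=\bu_0(a)$ and $\det(I+q\n\bu_0)=1$. So $\bar X$ preserves volume, and \eqref{e:flock} holds. Changing variables in the integrals, we see that $(\bar X,\bar\bv)$ solves \eqref{e:L} up to the error $e^{-kt}(\phi*\bu_0)(\bar X)$, and that
\[
\bar k=k,\qquad\bar R=e^{-kt}\,\n(\phi*\bu_0)(\bar X).
\]

The Fourier support of $\bu_0$ lies in $N\Z^n\setminus\{0\}$ and $\phi$ is smooth. Hence $\|\phi*\bu_0\|_{C^1}=O(N^{-j})$ for every $j$. It follows that $\bar P=I+O(N^{-j})$ and $\bar Q=qI+O(N^{-j})$, uniformly in time. The amplitude of $\bu_0$ does not depend on $N$, so by Lemma~\ref{l:PQ}(b) the same expansions hold for $P$ and $Q$. Since $|\n\bu_0|\le CN$,
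\[
\det(P+Q\n\bu_0)=\det(I+q\n\bu_0)+o(1)=1+o(1)\qquad\text{as }N\to\infty,
\]
uniformly in $t$ and $a$. So the datum is regular for large $N$.

Finally, for $n\ge3$ there are $n$ disjoint periodic tubes parallel to the coordinate axes. Placing a profile $f_j$ of large amplitude in each of them makes $w(\bu_0)$ as large as we wish.
\end{proof}

\end{document}
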